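# A short proof that derived lattices inherit semidistributivity and boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order the covers of a finite lattice $L$ by perspectivity. Santocanale proved that every connected component of this poset is a semidistributive lattice if $L$ is semidistributive, and a bounded lattice if $L$ is bounded. We give a direct proof of about one page. The covers below a cover $(a,b)$ are identified with the subset $\{x\vee j : x\le a\}$ of $L$, for a suitable $j$. Join-semidistributivity of this subset follows from one application of the same law in $L$, and its join-dependency relation embeds in that of $L$.

## 1. The theorem and its known proof

Lattices are finite, except in Section 4. A *cover* of a lattice $L$ is a pair $(x,y)$ with $x<y$ and no element strictly between $x$ and $y$. The set $\mathrm{Cov}(L)$ of covers is ordered by

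$$(x,y)\le(x',y')\quad\Longleftrightarrow\quad x\le x',\quad y\le y',\quad y\not\le x'.$$

This relation is transitive: if $(x,y)\le(x',y')\le(x'',y'')$, then $y\le x''$ would give $y\le y'\wedge x''=x'$. The connected component of a cover $\gamma$ is denoted $\mathrm{Cov}(L,\gamma)$.

**Theorem** (Santocanale [6])**.** *Let $L$ be a finite lattice and let $\gamma\in\mathrm{Cov}(L)$.*

1. *If $L$ is semidistributive, then $\mathrm{Cov}(L,\gamma)$ is a semidistributive lattice.*
2. *If $L$ is bounded, then $\mathrm{Cov}(L,\gamma)$ is a bounded lattice.*

**The known proof.** To my knowledge, the only earlier proof is the original one, in Sections 3–6 of [6]. It has four stages.

- It develops a rewriting relation on covers, called the pushdown relation.
- It characterizes join-semidistributivity by the condition that the projection $\mathrm{Cov}(L)\to L$, $(x,y)\mapsto x$, creates pullbacks.
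- It characterizes lower boundedness by strict facet labellings, extending a method of Caspard, Le Conte de Poly-Barbut and Morvan [1].
- It verifies both characterizations for $\mathrm{Cov}(L,\gamma)$. This requires working with covers of covers, in the poset $\mathrm{Cov}(\mathrm{Cov}(L,\gamma))$.

**What is new.** The proof below dispenses with all four stages and computes only with elements of $L$. It quotes no result of [6]. Part 1 is proved from the definitions, and part 2 uses two textbook facts that the original proof also uses. Both parts come from a one-sided statement.

**Proposition.** *Let $L$ be a finite join-semidistributive lattice. Then every principal ideal of $\mathrm{Cov}(L)$ is a join-semidistributive lattice whose join-dependency digraph is isomorphic to a subgraph of that of $L$. In particular, the ideal is lower bounded if $L$ is.*

That these ideals are join-semidistributive lattices is implicit in [6]. The embedding of digraphs and the one-sided conclusion on lower boundedness are not in [6]. Neither is the extension to infinite lattices in Section 4.

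## 2. Definitions and standard facts

A lattice is *join-semidistributive* if it satisfies

$$w\vee y=w\vee z\quad\Longrightarrow\quad w\vee(y\wedge z)=w\vee y. \tag{SD}$$

A lattice $L$ is *semidistributive* if both $L$ and its dual $L^{\mathrm{op}}$ satisfy (SD).

Following McKenzie [4], $L$ is *lower bounded* if there is a homomorphism $f$ from a finitely generated free lattice onto $L$ such that $\{t: f(t)\ge x\}$ has a least element for each $x\in L$. It is *bounded* if both $L$ and $L^{\mathrm{op}}$ are lower bounded.

An element $q$ is *join-irreducible* if there is a greatest element $q_*$ strictly below it. The *join-dependency digraph* of $L$ has the join-irreducible elements as its vertices. It has an arc $p\mathrel{D}q$ when $p\ne q$ and, for some $w\in L$,

$$p\le q\vee w\qquad\text{and}\qquad p\not\le q_*\vee w .$$

The two facts needed for part 2 are these.

- **(A)** A finite lattice is lower bounded if and only if its join-dependency digraph has no directed cycle (Jónsson and Nation; see [3, Corollary 2.39]).
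- **(B)** A finite lower bounded lattice is join-semidistributive [3, Theorem 2.20].

## 3. The proof

### Proof of the Proposition

Fix a cover $(a,b)$, and let $I$ be the principal ideal of covers $\le(a,b)$.

The elements $z\le b$ with $z\not\le a$ are exactly the solutions of $a\vee z=b$. By (SD) they are closed under meets, so there is a least one, $j$. Thus

$$\text{for all } z\le b:\qquad z\not\le a\iff j\le z. \tag{1}$$

Put

$$K=\{x\vee j : x\le a\}\subseteq[j,b].$$

This set is closed under joins and has least element $j$. Hence it is a lattice, with the same order and binary joins as $L$. We write $\sqcap$ for its meet and keep $\wedge$ for the meet of $L$. If $y=x\vee j$ with $x\le a$, then $x\le y\wedge a\le y$. Therefore

$$y=(y\wedge a)\vee j\qquad\text{for all } y\in K. \tag{2}$$

**Step 1. The map $y\mapsto(y\wedge a,\,y)$ is an order isomorphism from $K$ onto $I$.**

Let $y\in K$. By (1), $y\not\le a$, so $y\wedge a<y$. If $y\wedge a<z\le y$, then $z\not\le a$, so $j\le z$ by (1), and $z=y$ by (2). Thus $(y\wedge a,y)$ is a cover, and it lies in $I$.

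Conversely, let $(x,y)\in I$. Then $x\le y\wedge a<y$, and (1) gives $x<x\vee j\le y$. Since $(x,y)$ is a cover, $x=y\wedge a$ and $y=x\vee j\in K$.

Finally, for $y,z\in K$ the condition $y\not\le z\wedge a$ always holds. So $(y\wedge a,y)\le(z\wedge a,z)$ if and only if $y\le z$.

**Step 2. The lattice $K$ is join-semidistributive.**

Let $w,y,z\in K$ satisfy $w\vee y=w\vee z=t$. Since $j\le w$, equation (2) gives $w\vee(y\wedge a)=t$. By (SD) in $L$,

$$w\vee(y\wedge a\wedge z)=t .$$

The element $(y\wedge a\wedge z)\vee j$ of $K$ lies below $y$ and $z$, hence below $y\sqcap z$. So $t\le w\vee(y\sqcap z)\le t$.

**Step 3. The join-dependency digraph of $K$ embeds in that of $L$.**

Let $p$ be join-irreducible in $K$, and let $p_-$ be the greatest element of $K$ strictly below $p$. Choose $\hat p\le a$ minimal such that $\hat p\vee j=p$. The map $p\mapsto\hat p$ is clearly injective.

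If $x<\hat p$, then by minimality $x\vee j$ is an element of $K$ strictly below $p$, so $x\le p_-$. On the other hand, $\hat p\not\le p_-$, because $j\le p_-$ and $\hat p\vee j=p$. Hence $\hat p$ is join-irreducible in $L$, with

$$\hat p_*=\hat p\wedge p_- . \tag{3}$$

Now suppose that $p\mathrel{D}q$ in $K$. So $p\ne q$, and some $w\in K$ satisfies $p\le q\vee w$ and $p\not\le q_-\vee w$. Since $j\le w$, we have

$$\hat p\le p\le q\vee w=\hat q\vee w .$$

If $\hat p\le\hat q_*\vee w$, then joining with $j$ and using (3) for $q$ gives $p\le q_-\vee w$, which is false. So the same $w$ shows that $\hat p\mathrel{D}\hat q$ in $L$.

In particular, a directed cycle for $K$ yields one for $L$. By (A), $K$ is lower bounded if $L$ is. ∎

### Proof of the Theorem

By (B) and its dual, $L$ is semidistributive in both parts. Let $C=\mathrm{Cov}(L,\gamma)$.

By the Proposition, the principal ideal of each cover $\delta$ has a least element $\bot_\delta$. If $\delta\le\varepsilon$, then $\bot_\varepsilon\le\delta$, so $\bot_\delta=\bot_\varepsilon$. Hence $\delta\mapsto\bot_\delta$ is constant on $C$, and $C$ has a least element.

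By the definition of the order, $(x,y)\mapsto(y,x)$ identifies $\mathrm{Cov}(L)^{\mathrm{op}}$ with $\mathrm{Cov}(L^{\mathrm{op}})$. The same argument applied to $L^{\mathrm{op}}$ therefore shows that $C$ has a greatest element.

Thus $C$ is a principal ideal of $\mathrm{Cov}(L)$, and $C^{\mathrm{op}}$ is a principal ideal of $\mathrm{Cov}(L^{\mathrm{op}})$. By the Proposition, both $C$ and $C^{\mathrm{op}}$ are join-semidistributive lattices, and both are lower bounded if $L$ is bounded. ∎

## 4. Remarks

**Sources of the ingredients.** The element $j$ is the usual join-irreducible label of a cover; see [3, Theorem 2.56] and [5]. The elementary passage from principal ideals to components also appears in [6, Section 2]. Matching join-irreducibles by joining with a least element is familiar from the study of intervals, as in [5].

The simplification comes from the model $K$. Being a join-subsemilattice of $L$ would not by itself be enough, since every finite lattice is isomorphic to a join-subsemilattice of a Boolean lattice. Steps 2 and 3 work because every $w\in K$ absorbs $j$. In a join with $w$, we may therefore replace $x\vee j$ by $x$.

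**Infinite lattices.** A complete lattice is *completely semidistributive* if it and its dual satisfy the following law: whenever $w\vee y_i=t$ for all members of a nonempty family $(y_i)$, also $w\vee\bigwedge_i y_i=t$. The lattices of torsion classes of finite-dimensional algebras are examples [2].

**Corollary.** *If $L$ is a complete, completely semidistributive lattice, then so is every connected component of $\mathrm{Cov}(L)$.*

*Proof.* The law above provides the element $j$. The set $K$ has a least element and is closed under all nonempty joins, so it is a complete lattice. Step 1 is unchanged.

For Step 2, suppose that $w,y_i\in K$ and $w\vee y_i=t$ for all $i$. By (2), $w\vee(y_i\wedge a)=t$ for all $i$, so $w\vee\bigwedge_i(y_i\wedge a)=t$. The element $j\vee\bigwedge_i(y_i\wedge a)$ is a lower bound of the $y_i$ in $K$. Hence the meet of the $y_i$ in $K$ also has join $t$ with $w$.

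The passage from principal ideals to components does not use finiteness. ∎
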